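\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{otherth}{Theorem}
\renewcommand{\theotherth}{\Alph{otherth}}
\newcommand{\Bn}{\mathbb{B}_n}
\newcommand{\Sn}{\mathbb{S}_n}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\numberwithin{equation}{section}

\begin{document}

\title[Area operators for all real $\alpha$]{Area operators on Bergman spaces with an arbitrary real parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32A36, 32A37, 47B38}
\keywords{Area operator, Bergman space, Besov space, tent space, Wolff potential}

\begin{abstract}
We describe the measures $\mu$ for which the area operator $A_{\mu,s}$ is bounded from $A^p_\alpha(\Bn)$ to $L^q(\Sn)$, for all $0<p,q,s<\infty$ and every real $\alpha$. Lv, Pau and Wang treated $\alpha>-1$. The new range contains the Dirichlet, Drury--Arveson and diagonal Besov spaces. When $q\le p$ and $\alpha<-1$, the single function $A_{\mu,s}1$ decides boundedness. The criteria are explicit, except that for $\alpha=-1$, $p>2$ and $q<\min\{p,s\}$ the criterion contains a supremum over auxiliary densities.
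\end{abstract}

\maketitle

\section{Introduction}

Denote by $\Bn$ the unit ball of $\mathbb C^n$, by $\Sn$ its boundary, and by $V$ and $\sigma$ their normalized Lebesgue measures. Let $R$ be the radial derivative. Given $0<p<\infty$ and $\alpha\in\mathbb R$, fix an integer $m\ge0$ with $mp+\alpha>-1$. Following Zhao and Zhu \cite{ZZ}, the Bergman space $A^p_\alpha$ consists of the holomorphic functions on $\Bn$ with
\[
\|f\|_{A^p_\alpha}=|f(0)|+\Big(\int_{\Bn}|R^mf(z)|^p(1-|z|^2)^{mp+\alpha}\,dV(z)\Big)^{1/p}<\infty .
\]
For $\alpha>-1$ this is the usual weighted Bergman space. The range $\alpha\le-1$ contains the Drury--Arveson space $A^2_{-n}$, the Dirichlet space $A^2_{-n-1}$ and the Dirichlet type spaces $A^p_{-1}$. If $\alpha<-1$, or if $\alpha=-1$ and $p\le2$, then $A^p_\alpha$ embeds in the Hardy space $H^p$ \cite{BB}, so its functions have boundary values.

Let $\mu$ be a positive Borel measure on $\Bn$, finite on compact sets, and let $s>0$. The area operator acts on Borel functions by
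\[
A_{\mu,s}f(\zeta)=\Big(\int_{\Gamma(\zeta)}|f(z)|^s\frac{d\mu(z)}{(1-|z|)^n}\Big)^{1/s},
\qquad \Gamma(\zeta)=\{z\in\Bn:|1-\langle z,\zeta\rangle|<1-|z|^2\}.
\]

On Hardy spaces these operators were studied by Cohn \cite{Co} and Gong, Lou and Wu \cite{GLW}, and the problem was settled for all exponents by Lv and Pau \cite{LP}. Wu \cite{Wu} obtained partial results for Bergman spaces of the disc. The work closest to the present one is that of Lv, Pau and Wang \cite{LPW}, who characterized the boundedness of $A_{\mu,s}:A^p_\alpha\to L^q(\Sn)$ for all $p,q,s$ when $\alpha>-1$. Chen \cite{Ch} extended their theorem to Hardy type tent spaces, and a variant for doubling weights appears in \cite{PRS}. These results do not cover the spaces with $\alpha\le-1$, apart from $A^2_{-1}=H^2$.

In that range already the case $q=s$, which is the Carleson measure problem, changes its nature. Arcozzi, Rochberg and Sawyer \cite{ARS} treated Besov spaces of the disc by means of trees. In the ball the cancellation of the kernel has to be taken into account, and Volberg and Wick \cite{VW} solved the case $p=q=s=2$ with a non-homogeneous $T1$ theorem. The case $n=1$, $\alpha=-1$, $p=q=s>2$ was solved recently by Hu and Zhou \cite{HZ}. Our aim is to remove the hypothesis $\alpha>-1$ from the theorem of \cite{LPW} while keeping $p$, $q$ and $s$ independent.

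Put $\kappa=(n+1+\alpha)/p$ and $B_\varrho(\zeta)=\{z\in\Bn:|1-\langle z,\zeta\rangle|<\varrho\}$. For $0<\varrho\le2$ let
\[
\cE(\varrho)=\begin{cases}\varrho^{-\kappa}&\text{if }\kappa>0,\\ (\log(4/\varrho))^{1-1/p}&\text{if }\kappa=0\text{ and }p>1,\\ 1&\text{otherwise.}\end{cases}
\]
The other objects in the theorem are defined in Section \ref{defs}. The number $\cK_q(\nu)$ is a norm of discrete potentials of Wolff type of a measure $\nu$, and $\cN_\mu$ is a maximal function of localized potentials of $\mu$. The measures $\lambda$ and $\mu_h$ are built from $\mu$ by explicit formulas. The assumption $A_{\mu,s}1\in L^q$ is no restriction, since $1\in A^p_\alpha$.

\begin{theorem}\label{main}
Let $\alpha\in\mathbb R$, $0<p,q,s<\infty$ and $A_{\mu,s}1\in L^q(\Sn)$. If $q\le p$, put $1/r=1/q-1/p$. In each case below, the stated condition is necessary and sufficient for $A_{\mu,s}:A^p_\alpha\to L^q(\Sn)$ to be bounded.
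\begin{enumerate}
\item[(a)] If $p<q$, the condition is
\[
\sup_{\zeta\in\Sn,\ 0<\varrho\le2}\cE(\varrho)\,\|A_{\mu,s}\one_{B_\varrho(\zeta)}\|_{L^q(\Sn)}<\infty .
\]
\item[(b)] If $q\le p$ and $\alpha<-1$, the condition is that $f\mapsto f\cdot A_{\mu,s}1$ be bounded from $A^p_\alpha$ to $L^q(\Sn)$. Equivalently,
\[
\cK_q\big((A_{\mu,s}1)^q\,d\sigma\big)<\infty .
\]
\item[(c)] If $q\le p\le2$ and $\alpha=-1$, the condition is that $\mu(B_\varrho(\zeta))\le C\varrho^n$ for all $\zeta,\varrho$ when $q=p$, and that $A_{\mu,s}1\in L^r(\Sn)$ when $q<p$.
\item[(d)] If $q\le p$, $p>2$ and $\alpha=-1$, the condition is
\[
\begin{array}{ll}
\cK_q(\lambda)<\infty\ \text{ and }\ \cN_\mu\in L^r(\Sn)&\text{when }q>\min\{p,s\},\\[2pt]
\cK_q(\lambda)<\infty&\text{when }q=\min\{p,s\},\\[2pt]
\sup_{h\in\mathcal H}\cK_q(\mu_h)<\infty&\text{when }q<\min\{p,s\}.
\end{array}
\]
\end{enumerate}
\end{theorem}

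The only range not listed, $q\le p$ with $\alpha>-1$, is covered by \cite{LPW}. Part (b) has no counterpart there: below $\alpha=-1$ the way in which $\mu$ is distributed along each region $\Gamma(\zeta)$ becomes irrelevant. Part (d) is the most delicate. Its last line is less satisfactory than the rest, because it comes from duality and we have not been able to remove the supremum over $h$. In that case we also show that an embedding of $A^p_{-1}$ into $L^q(\lambda)$ is sufficient and an embedding into weak $L^q(\lambda)$ is necessary.

Several ideas in the proof are borrowed. Random sums of kernels are used as in \cite{Lu,LPW}. For $q=s$, one-box conditions like (a) appear in \cite{ARS}. Splitting a kernel into a martingale part and a paraproduct, with the help of doubling balls, comes from non-homogeneous harmonic analysis \cite{NTV,VW}. The resulting description of Carleson measures, Proposition \ref{carl}, is only a tool here. We prove it because we need maximal and localized forms of it. Our contribution is the treatment of $q\ne s$.

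Section \ref{pre} sets up the tools, and Section \ref{proof} proves the four parts of the theorem in order.

\medskip
\textit{Conventions.} The constants implied by $\lesssim$ and $\asymp$ depend only on $n,\alpha,p,q,s$ and on the dyadic systems and the sequence $Z$ fixed below, never on a measure. We write $A=A_{\mu,s}$, and $\|A\|$ for its norm from $A^p_\alpha$ to $L^q(\Sn)$. The symbol $\|\cdot\|_t$ means the $\ell^t$ norm of a sequence or the $L^t(\sigma)$ norm of a function, and $t'$ is the conjugate exponent. As $0$ lies in no $\Gamma(\zeta)$, we assume $\mu(\{0\})=0$. Infinite sums are estimated with the triangle inequality for the $\theta$-th power of the norm, where $\theta=\min\{1,p,q,s\}$.

\section{Preliminaries}\label{pre}

\subsection{Dyadic boxes and tent spaces}

Write $\delta(z)=1-|z|^2$ and $d(z,w)=|1-\langle z,w\rangle|$. On the closed ball $d^{1/2}$ satisfies the triangle inequality, $\delta(z)\le2d(z,w)$ and $|z-w|^2\le2d(z,w)$.

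By \cite{HK} there are $\eta\in(0,1/2]$, $c_0>0$ and finitely many dyadic systems on $\Sn$ with the following properties. Each system is a nested sequence of partitions, called generations $k=0,1,\dots$, the first being $\{\Sn\}$. A cube $Q$ of generation $k$ contains, and is contained in, a $d$-ball of radius comparable to $\ell_Q=\eta^k$. Thus $\sigma(Q)\asymp\ell_Q^n$. Every $d$-ball of radius $c_0\eta^k$ lies in a cube of generation $k$ of some system. We fix one system $\cD=\bigcup_k\cD_k$. The box and the top of a cube $Q$ are
\[
S(Q)=\{\varrho\zeta:\ \zeta\in Q,\ 0\le\varrho\le1,\ 1-\varrho^2\le\ell_Q\},\qquad T(Q)=\{z\in S(Q):\delta(z)>\eta\ell_Q\}.
\]
Cubes and boxes are labelled by their system and generation, and $Q'\subset Q$ means that $Q'$ is $Q$ or a descendant of $Q$. The tops of one system partition $\Bn$. For $z\in\Bn$ define $k(z)$ by $\eta^{k(z)+1}<\delta(z)\le\eta^{k(z)}$.

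We use two standard facts about tent spaces; see \cite{CMS}. The first is \emph{change of aperture}, a consequence of the Fefferman--Stein maximal inequality. The norm $\|(\sum y_i^s\one_{E_i})^{1/s}\|_q$ changes by a bounded factor when $E_i$ is replaced by $E_i'$, provided each of the two sets fills a fixed proportion of a $d$-ball containing both. The sum may also be an integral or a supremum. The set $I(z)=\{\zeta:z\in\Gamma(\zeta)\}$ has measure comparable to $\delta(z)^n$ for $z\neq0$. So, for every Borel function $G$,
\begin{equation}\label{AD}
\|AG\|_q\asymp\|A^{\cD}G\|_q,\qquad A^{\cD}G=\Big(\sum_{Q\in\cD}\frac{\one_Q}{\sigma(Q)}\int_{T(Q)}|G|^sd\mu\Big)^{1/s}.
\end{equation}
The second fact is that, when $s<q$,
\begin{equation}\label{CD}
\|AG\|_q\asymp\|C^{\cD}G\|_q,\qquad C^{\cD}G=\sup_{Q\in\cD}\Big(\frac{\one_Q}{\sigma(Q)}\int_{S(Q)}|G|^sd\mu\Big)^{1/s}.
\end{equation}
Both hold for each of the systems. We also put
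\[
m_Q=\frac{\mu(T(Q))}{\sigma(Q)},\qquad W_k=\sum_{j\ge k}\sum_{Q\in\cD_j}m_Q\one_Q .
\]

\subsection{Atoms and the Khinchine--Kahane inequalities}

Set
\[
\beta=4(p+2)(1+|\kappa|+n/\theta),\qquad K_a(z)=\frac{\delta(a)^{2\beta-\kappa}}{(1-\langle z,a\rangle)^{2\beta}} .
\]
We use the atomic decomposition of \cite[Theorem 32]{ZZ} in the following form.

\begin{otherth}\label{atoms}
There is a sequence $Z\subset\Bn$, with a bounded number of points in each top and at least one point $a_Q$ in each top $T(Q)$, such that $c\mapsto\sum_{a\in Z}c_aK_a$ maps $\ell^p(Z)$ boundedly onto $A^p_\alpha$.
\end{otherth}

The points $a_Q$ may be added to the sequence of \cite{ZZ} because the map is bounded for every finite union of sequences separated in the Bergman metric. By the open mapping theorem and Fatou's lemma, it suffices to prove upper bounds for finite sums. From now on $c$ is finitely supported and
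\[
f=\sum_{a\in Z}c_aK_a,\qquad f_k=\sum_{k(a)<k}c_aK_a,\qquad f^*=\sup_k|f_k|.
\]

From $\langle z-w,a\rangle=\langle z-w,a-z\rangle+\langle z-w,z\rangle$ we get
$|\langle z-w,a\rangle|\le2\sqrt{d(z,w)d(z,a)}+3d(z,w)$.
Hence, if $d(z,w)\lesssim\delta(a)$, then $d(z,a)\asymp d(w,a)$ and
\begin{equation}\label{holder}
\frac{|K_a(z)-K_a(w)|}{|K_a(z)|}+\frac{|d(z,a)-d(w,a)|}{d(z,a)}\lesssim\Big(\frac{d(z,w)}{\delta(a)}\Big)^{1/2}.
\end{equation}
For a nonnegative sequence $x$ on $\cD$ write $Mx=\sup_{Q\in\cD}x_Q\ell_Q^{-\kappa}\one_{S(Q)}$.

\begin{lemma}\label{disc}
For each $c$ there is $x\ge0$ with $\|x\|_p\lesssim\|c\|_p$ such that, for $Q\in\cD_k$,
\begin{equation}\label{E1}
\sum_{k(a)=k}|c_aK_a|\le x_Q\ell_Q^{-\kappa}\ \text{ on }S(Q),\qquad
\sum_{k(a)\ge k}|c_aK_a|\le x_Q\ell_Q^{-\kappa}\ \text{ on }T(Q).
\end{equation}
Moreover,
\begin{equation}\label{E2}
|f(z)-f_k(w)|\lesssim Mx(z)\qquad\text{if }k(z)=k,\ |w|\le1\text{ and }d(z,w)\lesssim\eta^k.
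\end{equation}
\end{lemma}

\begin{proof}
In both sums in \eqref{E1} we have $|K_a(z)|\asymp|K_a(a_Q)|$. So we may take $x_Q=C\ell_Q^\kappa\sum_{k(a)\ge k}|c_aK_a(a_Q)|$. The entries of this matrix are $C(\delta(a)/\ell_Q)^{2\beta-\kappa}(\ell_Q/d(a,a_Q))^{2\beta}$. If either $Q$ or $a$ is fixed, there are $O(\eta^{-(i+j)n})$ pairs with $k(a)=k+i$ and $d(a,a_Q)\le\eta^{k-j}$. Since $(2\beta-|\kappa|)\theta>n$, the $\theta$-th powers of the entries have bounded row and column sums. Thus the matrix is bounded on $\ell^p$. Finally, \eqref{E1} and \eqref{holder} give $|f(z)-f_k(z)|\le Mx(z)$ and $|f_k(z)-f_k(w)|\lesssim\sum_{i<k}\eta^{(k-i)/2}Mx(z)$.
\end{proof}

With this $x$ we define the majorant
\[
F=\sup_{Q\in\cD}\big(|f(a_Q)|+x_Q\ell_Q^{-\kappa}\big)\one_{S(Q)} .
\]
The sets $\{F>y\}$ are unions of boxes, and \eqref{E2} shows that
\begin{equation}\label{F}
|f|\lesssim F\lesssim f^*+Mx\ \text{ on }\Bn,\qquad |f_k|\lesssim F(a_Q)\le F\ \text{ on }S(Q),\quad Q\in\cD_k .
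\end{equation}

\begin{lemma}\label{khin}
Let $\|G\|_X$ denote either $\|AG\|_q$ or $\|G\|_{L^t(\nu)}$, where $0<t<\infty$ and $\nu$ is a finite measure on $\overline{\Bn}$. Suppose that $\|f\|_X\le H\|c\|_p$ for all $c$. Then, with $Q$ running over any one system,
\[
\Big\|\Big(\sum_Qx_Q^2\ell_Q^{-2\kappa}\one_{S(Q)}\Big)^{1/2}\Big\|_X\lesssim\Big\|\Big(\sum_Qx_Q^2|K_{a_Q}|^2\Big)^{1/2}\Big\|_X\lesssim H\|x\|_p .
\]
\end{lemma}

\begin{proof}
The first inequality holds pointwise. For the second, take $c_{a_Q}=\pm x_Q$ for finitely many $Q$, average over the signs and use Khinchine's inequality. In the case of $\|AG\|_q$, first use Kahane's inequality for each $\zeta$ to change the exponent of the average from $q$ to $s$.
\end{proof}

\subsection{Positive dyadic operators}

A \emph{family} $\cF$ of order $v\in(0,\infty)$ is a countable collection of pairs $(\gamma_i,S_i)$. Here $\gamma_i\ge0$, and the $S_i$ are boxes of one system, with repetitions allowed. It defines the operator
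\[
P_{\cF}x=\Big(\sum_i|\gamma_ix_i|^v\one_{S_i}\Big)^{1/v}.
\]
Let $\nu$ be a finite measure on $\overline{\Bn}$. Put $g_i=\gamma_i\nu(S_i)^{1/p}$ and $1/u=\max\{1/v-1/p,0\}$. For $t<p$, and for $t=p$, respectively, define
\[
[\cF]_{t,\nu}=\Big\|\Big(\sum_ig_i^u\one_{S_i}\Big)^{1/u}\Big\|_{L^{pt/(p-t)}(\nu)},\qquad
[\cF]_{p,\nu}=\sup_S\Big(\frac1{\nu(S)}\sum_{S_i\subset S}g_i^u\,\nu(S_i)\Big)^{1/u},
\]
where $S$ runs over the boxes of positive measure of the system. If $u=\infty$, the first function is $\sup_ig_i\one_{S_i}$ and the second number is $\sup_ig_i$.

The next lemma is essentially due to Verbitsky \cite{Ve}; see also \cite{COV}.

\begin{lemma}\label{mult}
For $0<t\le p$, the norm of $P_{\cF}:\ell^p\to L^t(\nu)$ is comparable to $[\cF]_{t,\nu}$. If $v<p$ and $\|P_{\cF}x\|_{L^v(S,\nu)}\le H\nu(S)^{1/v-1/p}\|x\|_p$ for all $x$ and all boxes $S$, then $[\cF]_{p,\nu}\le H$.
\end{lemma}

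\begin{proof}
We may assume that $\cF$ is finite, ordered by increasing generation, and that all $g_i>0$. Write $x_i=y_i\nu(S_i)^{1/p}$, $Y=(\sum|y_i|^p\one_{S_i})^{1/p}$ and $G=(\sum g_i^u\one_{S_i})^{1/u}$. Then $\|x\|_p=\|Y\|_{L^p(\nu)}$, and $P_{\cF}x\le GY$ by H\"older's inequality. This gives the upper bound if $t<p$ or $u=\infty$. If $t=p$ and $u=\infty$, unit vectors give the lower bound.

Let $t<p$ and $\rho=pt/(p-t)$. For the lower bound it suffices to find $y$ with $Y^p\lesssim G^\rho\lesssim(P_{\cF}x)^t$. If $u<\infty$, take
\[
y_i^p=g_i^u\,\Phi_i^{\rho/u-1},\qquad \Phi_i=\sum_{j\le i,\ S_j\supset S_i}g_j^u .
\]
Then $(g_iy_i)^v=g_i^u\Phi_i^{v\rho/(ut)-1}$. Both inequalities follow from the elementary estimate
\begin{equation}\label{elem}
\sum_ib_i(b_1+\dots+b_i)^{\gamma-1}\asymp\Big(\sum_ib_i\Big)^\gamma,\qquad b_i>0,\ \gamma>0 .
\end{equation}
If $u=\infty$, then for each $k\in\mathbb Z$ select one index for each maximal box among those with $2^k<g_i\le2^{k+1}$. Take $y_i^p=g_i^\rho$ for the selected indices and $y_i=0$ for the others.

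Finally let $t=p>v$, so that $(p/v)'=u/v$. By duality, the $u$-th power of the norm is the supremum of
\[
\sum_ig_i^u\,\nu(S_i)\Big(\frac1{\nu(S_i)}\int_{S_i}|h|\,d\nu\Big)^{u/v}
\]
over the unit ball of $L^{u/v}(\nu)$. The dyadic Carleson embedding theorem gives the claim. The last assertion is the same duality with $h=\one_S$.
\end{proof}

For a cube $Q$ of the system of $\cF$, let $\cF|Q$ be the subfamily with $S_i\subset S(Q)$. When $s<p$ and $\mu$ is finite, put
\[
L_{\cF}x=\sup_Q\sigma(Q)^{-1/s}\|P_{\cF|Q}x\|_{L^s(\mu)}\one_Q,\qquad
\cN_{\cF}=\sup_Q\sigma(Q)^{1/p-1/s}[\cF|Q]_{s,\mu}\one_Q .
\]

\begin{lemma}\label{local}
Let $s<q\le p$ and $1/r=1/q-1/p$. The norm of $L_{\cF}:\ell^p\to L^q(\sigma)$ is comparable to $\|\cN_{\cF}\|_r$.
\end{lemma}

\begin{proof}
Assume that $\cF$ is finite. Let $N_Q=\sigma(Q)^{1/p-1/s}\|P_{\cF|Q}\|_{\ell^p\to L^s(\mu)}$ and $N=\sup_QN_Q\one_Q$. By Lemma \ref{mult}, $N\asymp\cN_{\cF}$.

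For $r=\infty$, the lower bound follows by considering one cube at a time. Let $r<\infty$. For each $k\in\mathbb Z$ and each maximal $Q$ with $N_Q>2^k$, choose $x^{k,Q}\ge0$ with
\[
\|x^{k,Q}\|_p^p=2^{kr}\sigma(Q),\qquad \sigma(Q)^{-1/s}\|P_{\cF|Q}x^{k,Q}\|_{L^s(\mu)}\ge2^{kr/q}.
\]
The coordinatewise supremum $x$ of these sequences satisfies $\|x\|_p^p\lesssim\|N\|_r^r$ and $L_{\cF}x\gtrsim N^{r/q}$. This proves the lower bound.

For the upper bound fix $x$, and put $\Lambda_Q=\|P_{\cF|Q}x\|^s_{L^s(\mu)}$ and $\omega_Q=\Lambda_Q/\sigma(Q)$. Let $H\ge2$. Construct stopping cubes, starting from $\Sn$: the children of $Q$ are the maximal $Q'\subset Q$ with $\omega_{Q'}>H\omega_Q$. Since $\sum_{Q'}\Lambda_{Q'}\le\Lambda_Q$, they cover at most half of $Q$. Thus, summing over the stopping cubes,
\[
\Big(\sum_QN_Q^r\sigma(Q)\Big)^{1/r}\lesssim\|N\|_r,\qquad
\|L_{\cF}x\|_q^q\le H^{q/s}\Sigma,\quad\text{where }\Sigma=\sum_Q\omega_Q^{q/s}\sigma(Q)<\infty .
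\]
The first expression is read as a supremum if $r=\infty$. Let $x^Q$ be the restriction of $x$ to the indices for which $S_i$ lies in $S(Q)$ but in no $S(Q')$. With $C$ independent of $H$,
\[
\Lambda_Q\le CN_Q^s\sigma(Q)^{1-s/p}\|x^Q\|_p^s+C\sum_{Q'}\Lambda_{Q'} .
\]
Multiply by $\omega_Q^{q/s-1}$ and sum. The $x^Q$ have disjoint supports, so H\"older's inequality with exponents $q/(q-s)$, $r/s$ and $p/s$ gives
\[
\Sigma\le C\Sigma^{1-s/q}\|N\|_r^s\|x\|_p^s+CH^{1-q/s}\Sigma .
\]
For large $H$ the last term is absorbed.
\end{proof}

\subsection{The quantities in the main theorem}\label{defs}

For $a\in Z$ and $j\ge0$ let
\[
U_j(a)=\{z\in\overline{\Bn}:d(z,a)\le\eta^{k(a)-j}\}.
\]
There are fixed integers $k_0,k_1\ge0$ such that we can choose, in one of the systems, a box $S_j(a)$ of generation $\max\{k(a)-j-k_0,0\}$ with
\[
U_{j+1}(a)\subset S_j(a)\subset U_{j+k_1}(a).
\]
For given $j$ and $Q$, there are $O(\eta^{-jn})$ points $a$ with $S_j(a)=S(Q)$, and they satisfy $\delta(a)^{-\kappa}\lesssim\eta^{-j|\kappa|}\ell_Q^{-\kappa}$.

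Let $\nu\ne0$ be a finite measure on $\overline{\Bn}$. Let $j(a)$ be the least $j\ge0$ that maximizes $\eta^{j\beta}\nu(U_j(a))$, and put
\[
S_a=S_{j(a)}(a),\qquad \widehat\nu(a)=\int K_a\,d\nu,\qquad D_a=\frac{\widehat\nu(a)}{\nu(S_a)}\one_{S_a}.
\]
Each system carries two families.
\begin{itemize}
\item The \emph{square family} has order $2$ and consists of all pairs $(\ell_Q^{-\kappa},S(Q))$.
\item The \emph{mean family} of $\nu$ has order $1$ and consists of the pairs $(|\widehat\nu(a)|/\nu(S_a),S_a)$ with $S_a$ in that system.
\end{itemize}
For $t\le p$ we define
\[
\cK_t(\nu)=\sum_{\cF}[\cF]_{t,\nu},
\]
the sum being over these finitely many families, and $\cK_t(0)=0$. For example, if $p>2$ and $t<p$, then $\cK_t(\nu)<\infty$ means that $L^{pt/(p-t)}(\nu)$ contains the two potentials
\[
\Big(\sum_Q\Big(\frac{\nu(S(Q))}{\ell_Q^{\,n+1+\alpha}}\Big)^{\frac2{p-2}}\one_{S(Q)}\Big)^{\frac{p-2}{2p}},\qquad
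\Big(\sum_{a\in Z}\Big|\int K_a\,d\nu\Big|^{p'}\frac{\one_{S_a}}{\nu(S_a)}\Big)^{1/p'}.
\]

Now suppose that $A1\in L^q$. If $s<q\le p$, then $\mu$ is finite, and we set $\cN_\mu=\sum_{\cF}\cN_{\cF}$, summing over the square families and the mean families of $\mu$.

The measure $\lambda$ is carried by the points $a_Q$, $Q\in\cD$, and is given by
\[
\lambda(\{a_Q\})=\int_Q\big(W_k^{q/s}-W_{k+1}^{q/s}\big)\,d\sigma,\qquad Q\in\cD_k .
\]
Telescoping gives $\lambda(S(Q))=\int_QW_k^{q/s}d\sigma$. Therefore
\begin{equation}\label{lam}
\lambda(\Omega)=\|A^{\cD}\one_\Omega\|_q^q\qquad\text{for every union $\Omega$ of boxes of $\cD$.}
\end{equation}

If $q<s$, let $\mathcal H$ be the set of Borel functions $h\ge0$ on $\Sn\times\Bn$ with
\[
\int_{\Gamma(\zeta)}h(\zeta,z)^{s/(s-q)}\frac{d\mu(z)}{(1-|z|)^n}\le1\qquad\text{for all }\zeta.
\]
If $q\ge s$, let $\mathcal H$ consist of the functions $h\ge0$ of $\zeta$ alone with $\|h\|_{(q/s)'}\le1$. In both cases put
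\[
d\mu_h(z)=\Big(\int_{I(z)}h(\zeta,z)\,d\sigma(\zeta)\Big)\frac{d\mu(z)}{(1-|z|)^n}.
\]
Duality and Fubini's theorem give
\begin{equation}\label{dual}
\|AG\|_q=\sup_{h\in\mathcal H}\|G\|_{L^t(\mu_h)},\qquad t=\min\{q,s\}.
\end{equation}
In particular, each $\mu_h$ is finite.

\subsection{A martingale decomposition of the kernels}

\begin{otherth}\label{burk}
Let $0<t\le p$. Let $d_k$ be $\Sigma_{k+1}$-measurable with $E_kd_k=0$, where $(\Sigma_k)$ is a filtration of a finite measure space and $E_k=E(\,\cdot\,|\Sigma_k)$. Then
\[
\Big\|\sup_m\Big|\sum_{k<m}d_k\Big|\Big\|_{L^t}\lesssim\Big\|\Big(\sum_k\big(E_k|d_k|^{p+2}\big)^{2/(p+2)}\Big)^{1/2}\Big\|_{L^t}.
\]
\end{otherth}

This follows by conditional H\"older from the Burkholder--Gundy inequality for the conditional square function if $t\le2$, and from the Burkholder--Rosenthal inequality if $t>2$; see \cite[Sections 20 and 21]{Bu}.

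\begin{lemma}\label{mol}
Let $\nu\neq0$ be a finite measure on $\overline{\Bn}$, and let $t\in\{q,s\}$ with $t\le p$. One can write $K_a=D_a+\sum_{j\ge0}\varphi_{a,j}$, where $|D_a|\lesssim\eta^{j(a)\beta}\delta(a)^{-\kappa}$ and $\varphi_{a,j}$ vanishes off $S_j(a)$, in such a way that, for all $c$ and $j$,
\[
\Big\|\sup_k\Big|\sum_{k(a)<k}c_a\varphi_{a,j}\Big|\Big\|_{L^t(\nu)}\lesssim\eta^{j(1+n/\theta)}\sum_{\cF\ \mathrm{square}}\|P_{\cF}x^j\|_{L^t(\nu)} .
\]
Here $x^j_Q=\max\{|c_a|:S_j(a)=S(Q)\}$, so that $\|x^j\|_p\le\|c\|_p$.
\end{lemma}

\begin{proof}
Fix $a$, and write $J=j(a)$, $U_j=U_j(a)$ and $\Delta=\delta(a)^{-\kappa}$. By the choice of $J$,
\[
\nu(U_j)\le\eta^{(J-j)\beta}\nu(U_J)\qquad\text{for all }j\ge0 .
\]
We have $|K_a|\lesssim\Delta$ everywhere and $|K_a|\lesssim\Delta\eta^{2j\beta}$ off $U_{j-1}$. Hence
\begin{equation}\label{Kint}
\int|K_a|^\gamma d\nu\lesssim\Delta^\gamma\eta^{J\beta}\nu(U_J),\qquad\gamma\in\{1,p+2\}.
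\end{equation}
This gives the bound for $D_a$. Let $\chi_j=\psi(\eta^{j-k(a)}d(\cdot,a))$, where $\psi(y)=\min\{1,\max\{2-y,0\}\}$, so that $\one_{U_j}\le\chi_j\le\one_{U_{j+1}}$. Put
\[
h_J=K_a\chi_J,\qquad h_j=K_a(\chi_j-\chi_{j-1})\ \ (j>J),\qquad I_j=\int h_j\,d\nu,\qquad\widetilde\chi=\frac{\chi_J}{\int\chi_J\,d\nu}.
\]
Define $\varphi_{a,j}=0$ for $j<J$, and
\[
\varphi_{a,J}=h_J+(\widehat\nu(a)-I_J)\widetilde\chi-D_a,\qquad \varphi_{a,j}=h_j-I_j\widetilde\chi\quad(j>J).
\]
These functions have integral zero and the required supports, and their sum is $K_a-D_a$. For $j>J$ we have $|I_j|\lesssim\Delta\eta^{2j\beta}\nu(U_{j+1})\lesssim\Delta\eta^{j\beta}\nu(U_J)$. Together with \eqref{Kint}, this shows that each term of $\varphi_{a,j}$ other than $h_J$ is $O(\Delta\eta^{j\beta})$. Using \eqref{Kint} for $h_J$, we obtain
\begin{equation}\label{size}
\int|\varphi_{a,j}|^{p+2}d\nu\lesssim\Delta^{p+2}\eta^{j\beta}\nu(S_j(a)).
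\end{equation}
If a box $S$ lies $i$ generations below $S_j(a)$ in the same system, then
\begin{equation}\label{osc}
|\varphi_{a,j}(z)-\varphi_{a,j}(w)|\lesssim\Delta\eta^{(i-j)/2},\qquad z,w\in S .
\end{equation}
For $i\le j$ this holds because $|\varphi_{a,j}|\lesssim\Delta$. For $i>j$ it follows from \eqref{holder}, applied to $K_a$ and to the cutoffs, since $d(z,w)\lesssim\eta^{i-j}\delta(a)$ and $D_a$ is constant on $S_J(a)$.

Now fix $j$. Split $Z$ into $O(\eta^{-jn})$ sets, on each of which $a\mapsto S_j(a)$ is an injective map into a single system, and consider one of these sets. Let $\Sigma_k$ be generated by the boxes of generation $k$ of that system and the Borel subsets of $\{\delta>\eta^k\}$. Let $G_k$ be the sum of the $c_a\varphi_{a,j}$ with $S_j(a)$ of generation $k$. The sums over $k(a)<k$ are partial sums of $\sum_kG_k$. We have $E_kG_k=0$, and by \eqref{osc},
\[
G_k=\sum_{i\ge0}d_{k,i},\qquad d_{k,i}=(E_{k+i+1}-E_{k+i})G_k .
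\]
The geometric mean of the bounds given by \eqref{size} and \eqref{osc} yields
\[
\big(E_k|d_{k,i}|^{p+2}\big)^{\frac1{p+2}}\lesssim\eta^{\frac{j\beta}{2(p+2)}+\frac{i-j}4-j|\kappa|}\sum_{Q\text{ of generation }k}x^j_Q\ell_Q^{-\kappa}\one_{S(Q)} .
\]
For fixed $i$, and $k$ in a fixed residue class modulo $i+1$, the $d_{k,i}$ are martingale differences for the corresponding subsequence of $(\Sigma_k)$. Apply Theorem \ref{burk} and sum over the residue classes and over $i$; the factor $\eta^{i/4}$ ensures convergence. Summing over the subsets of $Z$ costs $O(\eta^{-jn/\theta})$. The choice of $\beta$ leaves at least the factor $\eta^{j(1+n/\theta)}$.
\end{proof}

\begin{proposition}\label{carl}
Let $\nu$ be a finite measure on $\overline{\Bn}$, and let $t\in\{q,s\}$ with $t\le p$. The best constant in $\|f\|_{L^t(\nu)}\le H\|c\|_p$ is comparable to $\cK_t(\nu)$. Moreover,
\[
\|f^*\|_{L^t(\nu)}+\|F\|_{L^t(\Bn,\nu)}\lesssim\cK_t(\nu)\|c\|_p .
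\]
\end{proposition}

\begin{proof}
Lemmas \ref{mol} and \ref{mult} give
\begin{equation}\label{mart}
\Big\|\sup_k\Big|\sum_{k(a)<k}c_a(K_a-D_a)\Big|\Big\|_{L^t(\nu)}\lesssim\|c\|_p\sum_{\cF\ \mathrm{square}}[\cF]_{t,\nu}.
\end{equation}
Also $\sum_a|c_aD_a|=\sum_{\cF\ \mathrm{mean}}P_{\cF}c$. So Lemma \ref{mult} gives the bound for $f^*$, and hence for $f$. The bound for $F$ follows from \eqref{F}, because $Mx\le P_{\cF}x$ for the square family of $\cD$.

Conversely, Lemmas \ref{khin} and \ref{mult} give $[\cF]_{t,\nu}\lesssim H$ for the square families. Then $\|\sum c_aD_a\|_{L^t(\nu)}\lesssim H\|c\|_p$ by \eqref{mart}. Choose the arguments of the $c_a$ so that $c_a\widehat\nu(a)\ge0$. Lemma \ref{mult} now gives $[\cF]_{t,\nu}\lesssim H$ for the mean families.
\end{proof}

\section{The proof of the main result}\label{proof}

Each part of Theorem \ref{main} is restated below with a norm estimate. We assume throughout that $\mu\ne0$ and $A1\in L^q$.

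\begin{theorem}
Let $\alpha\in\mathbb R$ and $p<q$. Then $\|A\|\asymp\sup_{\zeta,\varrho}\cE(\varrho)\|A\one_{B_\varrho(\zeta)}\|_q$.
\end{theorem}

\begin{proof}
Balls and boxes of comparable size can be covered by boundedly many sets of the other kind. So the supremum is comparable to $H=\sup_{Q\in\cD}\cE(\ell_Q)\|A^{\cD}\one_{S(Q)}\|_q$.

To see that $H\lesssim\|A\|$, we need functions of bounded norm whose modulus is $\gtrsim\cE(\ell_Q)$ on $S(Q)$. In the three cases of the definition of $\cE$, take
\[
K_{a_Q},\qquad\Big(\log\frac4{\ell_Q}\Big)^{-1/p}\log\frac4{1-\langle z,a_Q\rangle},\qquad 1.
\]
The norm of the second is bounded by the Forelli--Rudin estimate \cite[Proposition 7]{ZZ}.

For the converse, \eqref{E1} gives $|f|\le\sum_{Q\in\cD}x_Q\ell_Q^{-\kappa}\one_{S(Q)}$. If $\kappa<0$, or if $\kappa=0$ and $p\le1$, then $|f|\lesssim\|x\|_p$ and we are done. If $\kappa>0$, put $\mathcal G=\cD$ and $y=x$. If $\kappa=0$ and $p>1$, put $\mathcal G=\bigcup_{i\ge0}\cD_{2^i-1}$. For $Q\in\cD_{2^i-1}$, let $y_Q^p$ be the sum of $x_{Q'}^p$ over the cubes $Q'\subset Q$ of generation less than $2^{i+1}-1$. Using H\"older's inequality in the latter case, we have in both cases
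\[
|f|\lesssim\sum_{Q\in\mathcal G}y_Q\cE(\ell_Q)\one_{S(Q)},\qquad\|y\|_p=\|x\|_p .
\]
Moreover, the sum of $\cE(\ell_Q)$ over a finite chain in $\mathcal G$ is comparable to its largest term. We claim that for every finite $\mathcal A\subset\mathcal G$,
\begin{equation}\label{restr}
\Big\|A^{\cD}\Big(\sum_{Q\in\mathcal A}\cE(\ell_Q)\one_{S(Q)}\Big)\Big\|_q\lesssim H(\#\mathcal A)^{1/q}.
\end{equation}
For $Q\in\mathcal A$, let $S'(Q)$ be $S(Q)$ with the boxes of all smaller cubes of $\mathcal A$ removed, and put $G_Q=\cE(\ell_Q)A^{\cD}\one_{S'(Q)}$. The function inside the norm in \eqref{restr} is $\lesssim(\sum_QG_Q^s)^{1/s}$. Each $G_Q$ vanishes off $Q$ and satisfies $\|G_Q\|_q\le H$. It is constant on every smaller cube $Q'\in\mathcal A$, so $G_Q\le H\sigma(Q')^{-1/q}$ on $Q'$.

Let $Q_0,Q_1,\dots$ be the cubes of $\mathcal A$ containing a point $\zeta$, in increasing order. Then $G_{Q_i}(\zeta)\le H\sigma(Q_{i-1})^{-1/q}$ for $i\ge1$, and these bounds decay geometrically. Consequently
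\[
\Big(\sum_{Q\in\mathcal A}G_Q^s\Big)^{q/s}\lesssim\sum_{Q\in\mathcal A}\Big(G_Q^q+H^q\frac{\one_Q}{\sigma(Q)}\Big),
\]
and integration gives \eqref{restr}.

Normalize $\|y\|_p=1$. For $i\ge0$ there are at most $2^{(i+1)p}$ cubes with $2^{-i-1}<y_Q\le2^{-i}$. By \eqref{restr}, $\|Af\|_q^\theta\lesssim H^\theta\sum_{i\ge0}2^{-i(1-p/q)\theta}\lesssim H^\theta$.
\end{proof}

For part (b) we show that $f$ may be replaced on $\Gamma(\zeta)$ by its value at the vertex.

\begin{theorem}
Let $\alpha<-1$, $q\le p$ and $d\nu=(A1)^qd\sigma$. Then
\[
\|A\|\asymp\sup_{\|g\|_{A^p_\alpha}\le1}\|g\cdot A1\|_q\asymp\cK_q(\nu).
\]
\end{theorem}

\begin{proof}
Since $A^p_\alpha\subset H^p$, a subsequence of the partial sums of an atomic series converges almost everywhere on $\Sn$. So the second comparison follows from Theorem \ref{atoms}, Proposition \ref{carl} and Fatou's lemma. Put $H=\min\{\|A\|,\cK_q(\nu)\}$ and
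\[
\mathcal Rf(\zeta)=\Big(\int_{\Gamma(\zeta)}|f(z)-f(\zeta)|^s\frac{d\mu(z)}{(1-|z|)^n}\Big)^{1/s}.
\]
We have $Af\lesssim|f|A1+\mathcal Rf$ and $|f|A1\lesssim Af+\mathcal Rf$ on $\Sn$. It therefore suffices to prove that $\|\mathcal Rf\|_q\lesssim H\|c\|_p$.

First, for every $x\ge0$,
\begin{equation}\label{AM}
\|A(Mx)\|_q\lesssim H\|x\|_p .
\end{equation}
If $H=\|A\|$, this is contained in Lemma \ref{khin}. Otherwise, observe that $d(\zeta,a_Q)\lesssim\ell_Q$ whenever $S(Q)$ meets $\Gamma(\zeta)$. Hence
\[
A(Mx)(\zeta)\lesssim A1(\zeta)\Big(\sum_{Q\in\cD}x_Q^2|K_{a_Q}(\zeta)|^2\Big)^{1/2},
\]
and \eqref{AM} follows from Proposition \ref{carl} and Lemma \ref{khin} for $L^q(\nu)$.

For $Q\in\cD_k$, let $m_Q^*$ be the sum of $m_{Q'}$ over the boundedly many $Q'\in\cD_k$ within $d$-distance $C\ell_Q$ of $Q$. If $C$ is large enough, then
\[
\int_{\{z\in\Gamma(\zeta):\,k(z)=k\}}\frac{d\mu(z)}{(1-|z|)^n}\lesssim m_Q^*,\qquad\zeta\in Q .
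\]
For $j\ge0$, let $\cF_j$ be the family of order $s$ formed by the pairs
\[
\big((m_Q^*)^{1/s}\ell_{Q'}^{-\kappa},\,S(Q')\big),\qquad Q\in\cD_k,\quad Q'\in\cD_{k+j},\quad Q'\subset Q,\quad k\ge0 .
\]
By change of aperture, $\|P_{\cF_0}x\|_q\lesssim\|A^{\cD}(M\widetilde x)\|_q$, where $\widetilde x_Q$ is the maximum of $x$ over the cubes used to define $m_Q^*$. Since $\|\widetilde x\|_p\lesssim\|x\|_p$, \eqref{AM} and Lemma \ref{mult} give $[\cF_0]_{q,\sigma}\lesssim H$.

Put $\tau=n/p-\kappa=-(1+\alpha)/p$, which is positive. With respect to $\sigma$, the number $g_{Q'}$ of $\cF_j$ is comparable to $\eta^{j\tau}$ times the number $g_Q$ of $\cF_0$. It follows that
\begin{equation}\label{shift}
[\cF_j]_{q,\sigma}\lesssim(j+1)^{1/u}\eta^{j\tau}H .
\end{equation}
If $q<p$ or $u=\infty$, this is immediate, because the cubes $Q'$ partition $Q$. If $q=p$ and $u<\infty$, fix a box $S$. The same observation handles the terms with $S(Q)\subset S$. The other cubes $Q'$ belong to the first $j$ generations inside $S$, and each such generation contributes at most $C\eta^{j\tau u}\sigma(S)\sup_Qg_Q^u\lesssim\eta^{j\tau u}H^u\sigma(S)$.

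Now take $x$ from Lemma \ref{disc}. For $z\in\Gamma(\zeta)$ with $k(z)=k$, \eqref{E2} and \eqref{E1} give
\[
|f(z)-f(\zeta)|\le|f(z)-f_k(\zeta)|+|f_k(\zeta)-f(\zeta)|\lesssim Mx(z)+\sum_{j\ge0}\sum_{Q'\in\cD_{k+j}}x_{Q'}\ell_{Q'}^{-\kappa}\one_{Q'}(\zeta).
\]
By \eqref{AM}, \eqref{shift} and Lemma \ref{mult}, we conclude that
\[
\|\mathcal Rf\|_q^\theta\lesssim\|A(Mx)\|_q^\theta+\sum_{j\ge0}\|P_{\cF_j}x\|_q^\theta\lesssim H^\theta\|c\|_p^\theta .\qedhere
\]
\end{proof}

We turn to $\alpha=-1$, where $\ell_Q^{-\kappa}\asymp\sigma(Q)^{-1/p}$ and the decay in \eqref{shift} is lost.

\begin{theorem}\label{thc}
Let $\alpha=-1$ and $q\le p\le2$. Then $\|A\|^s\asymp\sup_{\zeta,\varrho}\varrho^{-n}\mu(B_\varrho(\zeta))$ if $q=p$, and $\|A\|\asymp\|A1\|_r$ if $q<p$.
\end{theorem}

\begin{proof}
The upper bounds hold on the larger space $H^p$. For $q=p$ this is proved in \cite{LP}. For $q<p$ it follows from $Af(\zeta)\le A1(\zeta)\sup_{\Gamma(\zeta)}|f|$, H\"older's inequality and the admissible maximal theorem. For the lower bounds we may restrict $\mu$ to finitely many tops.

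Let $q=p$. Testing on $K_{a_Q}$ gives $\int_QW_k^{p/s}d\sigma\lesssim\|A\|^p\sigma(Q)$ for $Q\in\cD_k$. So, for a suitable $H\asymp\|A\|^s$, the set $\{W_k>H\}$ covers at most half of $Q$. The maximal cubes $Q'\subset Q$ with $\sum_{Q'\subset Q''\subset Q}m_{Q''}>H$ lie in this set, and
\[
\mu(S(Q))\le H\sigma(Q)+\sum_{Q'}\mu(S(Q')).
\]
Iteration gives $\mu(S(Q))\le2H\sigma(Q)$.

Let $q<p$. Put $\Phi_Q=\sum_{Q'\supset Q}m_{Q'}$ and $I=\int W_0^{r/s}d\sigma\asymp\|A1\|_r^r$. Select the cubes that, for some $i\in\mathbb Z$, are maximal subject to $\Phi_Q>2^i$. Set $x_Q^p=\Phi_Q^{r/s}\sigma(Q)$ for the selected cubes and $x_Q=0$ for the others. Then $\|x\|_p^p\lesssim I$, and $(Mx)^s\gtrsim\Phi_Q^{r/p}$ on every top $T(Q)$. By \eqref{elem},
\[
\big(A^{\cD}(Mx)\big)^s\gtrsim\sum_Qm_Q\Phi_Q^{r/p}\one_Q\asymp W_0^{r/q}.
\]
Lemma \ref{khin} now gives $I^{1/q}\lesssim\|A\|I^{1/p}$, as required.
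\end{proof}

These conditions are not sufficient when $p>2$. Let $\mu$ spread the mass $b_k=1/(k\log^2(k+1))$ uniformly over the sphere $\{\delta=\eta^k\}$, for each $k\ge1$. Then $\mu$ is a Carleson measure and $A1$ is bounded. If $A$ were bounded, Lemma \ref{khin} with $x_Q^p=\sigma(Q)/N$ on the first $N$ generations would bound $N^{1/2-1/p}(\sum_{k\ge N}b_k)^{1/s}$, which tends to infinity.

\begin{theorem}
Let $\alpha=-1$, $p>2$ and $q\le p$. Then
\[
\|A\|\asymp\begin{cases}\cK_q(\lambda)+\|\cN_\mu\|_r&\text{if }q>\min\{p,s\},\\ \cK_q(\lambda)&\text{if }q=\min\{p,s\},\\ \sup_{h\in\mathcal H}\cK_q(\mu_h)&\text{if }q<\min\{p,s\}.\end{cases}
\]
In the last case, $\|A\|\lesssim\cK_q(\lambda)$, and the norm of the embedding $A^p_{-1}\to L^{q,\infty}(\lambda)$ is $\lesssim\|A\|$.
\end{theorem}

\begin{proof}
\emph{Step 1: general estimates.} By \eqref{dual} and Proposition \ref{carl}, we have $\|A\|\asymp\sup_h\cK_t(\mu_h)$ with $t=\min\{q,s\}$, and
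\begin{equation}\label{Amax}
\|Af^*\|_q+\|AF\|_q\lesssim\|A\|\,\|c\|_p .
\end{equation}
Let $\Omega_i=\{F>2^i\}$ for $i\in\mathbb Z$. By \eqref{lam},
\[
A^{\cD}F\asymp\Big(\sum_i(2^iA^{\cD}\one_{\Omega_i})^s\Big)^{1/s},\qquad
\|F\|_{L^q(\lambda)}\asymp\Big\|\Big(\sum_i(2^iA^{\cD}\one_{\Omega_i})^q\Big)^{1/q}\Big\|_q .
\]
Compare the $\ell^s$ and $\ell^q$ norms, and use \eqref{F}, \eqref{Amax} and Proposition \ref{carl}. This gives
\begin{equation}\label{comp}
\cK_q(\lambda)\lesssim\|A\|\ \text{ if }s\le q,\qquad\|A\|\lesssim\cK_q(\lambda)\ \text{ if }s\ge q .
\end{equation}
In every case $2^i\lambda(\Omega_i)^{1/q}\le\|A^{\cD}F\|_q$, so
\begin{equation}\label{weak}
\|f\|_{L^{q,\infty}(\lambda)}\lesssim\|A\|\,\|c\|_p .
\end{equation}
This proves all assertions for $q<\min\{p,s\}$ and for $q=s$.

\smallskip
\emph{Step 2: the case $q=p<s$.} We must show that $\cK_p(\lambda)\lesssim\|A\|$. Since $p>2$, \eqref{weak} implies, for every box $S$ of any system,
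\[
\|f\|_{L^v(S,\lambda)}\lesssim\|A\|\,\lambda(S)^{1/v-1/p}\|c\|_p,\qquad v=1,2 .
\]
Take $v=2$, and apply Lemma \ref{khin} to the restriction of $\lambda$ to $S$. The last assertion of Lemma \ref{mult} gives $[\cF]_{p,\lambda}\lesssim\|A\|$ for the square families. By \eqref{mart} for $\nu=\lambda$ and H\"older's inequality, the estimate with $v=1$ then holds for $\sum c_aD_a$ in place of $f$. Choosing $c_a\widehat\lambda(a)\ge0$ and using the same assertion of Lemma \ref{mult}, we get $[\cF]_{p,\lambda}\lesssim\|A\|$ for the mean families.

\smallskip
\emph{Step 3: a local decomposition for $s<q\le p$.} Apply Lemma \ref{mol} with $\nu=\mu$ and $t=s$. Let $\Pi_kc$ be the sum of the $c_aD_a$ for which $S_a$ has generation at least $k$, and put
\[
\mathcal Xc=\sup_Q\sigma(Q)^{-1/s}\|f-f_k-\Pi_kc\|_{L^s(S(Q),\mu)}\one_Q .
\]
Here $Q$ runs over all systems and $k$ is its generation. We claim that
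\begin{equation}\label{X}
\|\mathcal Xc\|_q\lesssim\|c\|_p\sum_{\cF\ \mathrm{square}}\|\cN_{\cF}\|_r .
\end{equation}
Write $f-f_k-\Pi_kc=\sum_{j\ge0}X_{k,j}$, where
\[
X_{k,j}=\sum_{k(a)\ge k}c_a\varphi_{a,j}+{\sum}'c_aD_a .
\]
The primed sum runs over the $a$ with $j(a)=j$ and $k(a)\ge k$ for which $S_a$ has generation less than $k$. All the boxes $S_j(a)$ involved have generation at least $k'=\max\{k-j-k_0,0\}$. Those that meet $S(Q)$ descend from the boundedly many boxes $S(Q')$ of generation $k'$ that meet $S(Q)$. Let $\cF$ denote the square family of the system of $Q'$. Then
\[
\|X_{k,j}\|_{L^s(S(Q),\mu)}\lesssim\eta^{j(1+n/\theta)}\sum_{Q'}\|P_{\cF|Q'}x^j\|_{L^s(\mu)} .
\]
For the first sum, this is Lemma \ref{mol} applied to the restriction of $c$ to the $a$ with $k(a)\ge k$ and $S_j(a)\cap S(Q)\ne\emptyset$. For the primed sum, at each point of $S(Q)$ there are $O((j+1)\eta^{-jn})$ nonzero terms, and each is $\lesssim\eta^{j(\beta-|\kappa|)}\sum_{Q'}P_{\cF|Q'}x^j$.

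Now $\sigma(Q')\lesssim\eta^{-jn}\sigma(Q)$, and $Q$ lies in a ball of radius $C\ell_{Q'}$ that contains $Q'$. Change of aperture therefore gives
\[
\Big\|\sup_Q\sigma(Q)^{-1/s}\|X_{k,j}\|_{L^s(S(Q),\mu)}\one_Q\Big\|_q\lesssim\eta^j\sum_{\cF\ \mathrm{square}}\|L_{\cF}x^j\|_q .
\]
Lemma \ref{local} and summation over $j$ prove \eqref{X}.

\smallskip
\emph{Step 4: sufficiency for $s<q\le p$.} On $S(Q)$, with $Q\in\cD_k$, split $f$ into $f_k$, $\Pi_kc$ and the remainder. On this box $|\Pi_kc|\le\sum P_{\cF|Q'}c$, where $\cF$ runs over the mean families and $Q'$ over the cubes of generation $k$ of the system of $\cF$ that meet $Q$. By \eqref{CD}, \eqref{F} and change of aperture,
\[
\|Af\|_q\lesssim\Big\|\sup_{Q\in\cD}F(a_Q)\Big(\frac{\mu(S(Q))}{\sigma(Q)}\Big)^{1/s}\one_Q\Big\|_q+\sum_{\cF\ \mathrm{mean}}\|L_{\cF}c\|_q+\|\mathcal Xc\|_q .
\]
The last two terms are $\lesssim\|\cN_\mu\|_r\|c\|_p$, by Lemma \ref{local} and \eqref{X}. If $F(a_Q)>2^i$, then $S(Q)\subset\Omega_i$. So the $q$-th power of the first term is at most a constant times
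\[
\sum_i2^{iq}\|C^{\cD}\one_{\Omega_i}\|_q^q\asymp\sum_i2^{iq}\lambda(\Omega_i)\lesssim\cK_q(\lambda)^q\|c\|_p^q ,
\]
by \eqref{AD}, \eqref{CD}, \eqref{lam} and Proposition \ref{carl}.

\smallskip
\emph{Step 5: necessity for $s<q\le p$.} We already have $\cK_q(\lambda)\lesssim\|A\|$ from \eqref{comp}. Let $\cD'$ be any of the systems. For its square family, $L_{\cF}x\le C^{\cD'}(P_{\cF}x)$. Hence \eqref{CD} and Lemmas \ref{khin} and \ref{local} give $\|\cN_{\cF}\|_r\lesssim\|A\|$. By \eqref{X}, it follows that $\|\mathcal Xc\|_q\lesssim\|A\|\,\|c\|_p$.

Now let $\cF$ be the mean family of $\cD'$. Take $c$ supported on the indices of $\cF$, with $c_a\widehat\mu(a)\ge0$. For $Q\in\cD'$ of generation $k$ we then have $\Pi_kc=P_{\cF|Q}c$ on $S(Q)$. Since $|f-f_k|\le2f^*$,
\[
L_{\cF}c\lesssim C^{\cD'}f^*+\mathcal Xc .
\]
By \eqref{CD} and \eqref{Amax}, $\|L_{\cF}c\|_q\lesssim\|A\|\,\|c\|_p$. The moduli $|c_a|$ are arbitrary, so Lemma \ref{local} gives $\|\cN_{\cF}\|_r\lesssim\|A\|$. This completes the proof of the theorem, and with it that of Theorem \ref{main}.
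\end{proof}

\end{document}
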